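\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{sublem}{Sublemma}
\newtheorem{conj}{Conjecture}
\newcommand{\R}{\mathbb R}
\newcommand{\conv}{\operatorname{conv}}
\begin{document}
\title[Knots of bounded superbridge index]{Knots of bounded superbridge
index form finitely many braid families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
For every $n$, the knots of superbridge index at most $n$ are exactly
the knots obtained by inserting arbitrary pure braids into finitely many
diagrams, and these diagrams can be computed from $n$. As consequences,
it is decidable whether a knot has superbridge index 4, and the
superbridge index of 2-bridge knots is computable.
\end{abstract}
\maketitle

\section{Introduction}

By a {\em knot\/} we mean a piecewise smooth embedded circle in $\R^3$,
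and $[K]$ stands for the ambient isotopy class of the knot $K$. Closed
curves and closed polygons that are not called knots may intersect
themselves.

Let $\gamma$ be a closed curve and $\vec v$ a nonzero vector. A
{\em zigzag\/} of length $r$ is a cyclically ordered sequence of $2r$
points of $\gamma$ at which $\langle\vec v,\gamma\rangle$ is alternately
larger than at both neighbors (the {\em peaks\/}) and smaller than at
both neighbors (the {\em valleys\/}). Let $b_{\vec v}(\gamma)$ be the
greatest length of a zigzag. This is the number of local maxima of
$\langle\vec v,\gamma\rangle$, a flat maximum being counted
once.\footnote{Conventions differ about arcs on which this function is
constant. They all give the same superbridge index, because by
Sublemma~\ref{sub:analytic} the index of a nontrivial knot is attained
by a curve with no planar arcs.} The {\em bridge index\/} $b[K]$, which
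goes back to Schubert~\cite{schubert} in 1954, is the least positive
value of $b_{\vec v}(K')$ over all $K'\in[K]$ and all $\vec v$.

In 1987 Kuiper~\cite{kuiper} took the worst direction instead of the
best one. His {\em superbridge number\/} and {\em superbridge index\/}
are
$$s(\gamma)=\max_{\vec v}b_{\vec v}(\gamma),\qquad
  s[K]=\min_{K'\in[K]}s(K').$$

\begin{thm}[Kuiper]\label{thm:kuiper}
A nontrivial knot $K$ of braid index $k$ satisfies $b[K]<s[K]\le2k$.
The $(p,q)$ torus knot with $2\le p<q$ has superbridge index
$\min\{2p,q\}$.
\end{thm}

Thus the smallest possible index of a nontrivial knot is 3. Jeon and
Jin~\cite{jeon-jin} studied this case by projecting along a
quadrisecant, and in~\cite{jeon-jin2} they gave a short list of
candidates.

\begin{thm}[Jeon--Jin]\label{thm:jj}
The number of knot types with $s[K]=3$ is finite.
\end{thm}

Later work has mostly supplied upper bounds. Adams et
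al.~\cite{adams} proved $s[K]\le3b[K]-1$. Shonkwiler~\cite{sh1,sh2}
determined the index of many small knots by finding polygons whose
superbridge numbers are certified by linear programming. Such a search
can prove that $s[K]\le n$, but it gives no way of telling when to stop
looking. For instance, the table in~\cite{sh2} leaves the index of
$9_2$, and of most 10-crossing knots, undecided between 4 and~5.

\section{Braid families}\label{sec:families}

Theorem~\ref{thm:jj} cannot be extended to larger indices as it stands,
since the torus knots of type $(2,q)$, $q\ge5$, all have index 4. These
knots, however, all come from one diagram by changing a braid. We show
that this is the only way in which infinitely many knots can arise.

A {\em template\/} $\mathcal T$ is a knot diagram with finitely many
disjoint rectangles marked on it, called {\em boxes}. Each box meets the
diagram in $k\ge2$ parallel segments joining two opposite sides, and $k$
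is its {\em width}. The {\em braid family\/} $\mathcal F(\mathcal T)$ is
the set of knot types obtained by replacing the contents of the boxes by
arbitrary pure braids, chosen independently. A template may have no
boxes, and then its family is a single knot type.

\begin{thm}\label{thm:main}
For every positive integer $n$ there are finitely many templates
$\mathcal T_1,\dots,\mathcal T_p$ such that
$$s[K]\le n\quad\Longleftrightarrow\quad
 [K]\in\mathcal F(\mathcal T_1)\cup\dots\cup\mathcal F(\mathcal T_p).$$
There is an algorithm which produces these templates from $n$. If
$[K]\in\mathcal F(\mathcal T_i)$, then the width $k$ of each box of
$\mathcal T_i$ satisfies
\begin{equation}\label{eq:width}
k\le n-b[K]\qquad\text{and}\qquad 3k\le2n.
\end{equation}
\end{thm}

The force of the theorem lies in having both implications. Plat diagrams
give finitely many families {\em containing\/} all knots with
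$s[K]\le n$. The theorem says that the geometric condition $s[K]\le n$
is equivalent to a diagrammatic one, in which nothing at all is required
of the inserted braids.

For $n=3$, the inequality (\ref{eq:width}) shows that a template of a
nontrivial knot has no boxes. This is Theorem~\ref{thm:jj}, obtained
here without quadrisecants. For $n=4$, such a template has only boxes of
width two. So the 4-superbridge knots come from finitely many diagrams
by adding full twists to pairs of strands. In particular their exteriors
are Dehn fillings of finitely many link exteriors, and the hyperbolic
ones have bounded volume.

Theorem~\ref{thm:main} reduces the computation of $s[K]$ to deciding
whether $K$ belongs to a given braid family. We solve this problem for
boxes of width two, and obtain the following.

\begin{thm}\label{thm:alg}
There is an algorithm which, given a knot $K$ and an integer $n$ known
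to satisfy $n\le b[K]+2$, decides whether $s[K]\le n$. In particular it
is decidable whether a knot has superbridge index $3$ and whether it has
superbridge index $4$, and the superbridge index of 2-bridge knots is
computable.
\end{thm}

As every prime knot with at most ten crossings has
$s[K]\le5$~\cite{sh1}, the algorithm would fill every gap in the table
of~\cite{sh2}. It is far too slow to be run, however, and no new entry
of that table is claimed here.

The equivalence in Theorem~\ref{thm:main} also forces a rigid behavior
under twisting.

\begin{cor}\label{cor:twist}
Let $K\cup c$ be a two-component hyperbolic link with $c$ unknotted, and
let $K_j$ be obtained from $K$ by $j$ full twists along $c$. If
$s[K_j]\le4$ for infinitely many $j$, then $s[K_j]\le4$ for every
integer $j$.
\end{cor}

We have not solved the membership problem for wider boxes. By
Theorem~\ref{thm:main}, the following purely topological statement would
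imply that the superbridge index of every knot is computable.

\begin{conj}
There is an algorithm deciding whether a given knot belongs to the braid
family of a given template.
\end{conj}

Several ideas below have earlier sources. Placing a braid in a thin tube
around a curve with few maxima is Kuiper's method~\cite{kuiper}, also
used in~\cite{adams}. Lemma~\ref{lem:hull} extends the straightening
lemma of~\cite{jeon-jin}. Cutting a curve with few hyperplane
intersections into boundedly many simple pieces is the theme of
B\'ar\'any, Matou\v sek and P\'or~\cite{bmp}, and the use of
centerpoints in Sublemma~\ref{sub:center} is akin to arguments about
interlacing Tverberg partitions, for which see~\cite{bln}.

\section{Proof of Theorem~\ref{thm:main}}

The proof rests on two tools. The first lets us pass from a curve to a
polygon whose vertices need not lie on the curve. The second lets us
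pass from three edges of a polygon back to a curve that is free to
wiggle.

\begin{lem}\label{lem:hull}
Let $A_1,\dots,A_N$ be closed subarcs of a closed curve $\gamma$ which
follow one another in cyclic order. They may share end points or be
single points. If $p_j\in\conv A_j$ for each $j$, then the closed
polygon $\Gamma=p_1\cdots p_N$ satisfies $s(\Gamma)\le s(\gamma)$.
\end{lem}

{\sc Proof:} Fix $\vec v$. A longest zigzag of $\Gamma$ can be taken to
consist of vertices. Replace each peak $p_j$ by a point of $A_j$ where
$\langle\vec v,\gamma\rangle$ is largest, and each valley $p_j$ by a
point of $A_j$ where it is smallest. No peak is lowered and no valley is
raised. The new points are weakly in cyclic order, and consecutive ones
have different values, so they form a zigzag of $\gamma$.~\qed

\medskip
The {\em cubic\/} of a polygonal path $c_0c_1c_2c_3$ is the B\'ezier
curve
$$B(t)=(1-t)^3c_0+3t(1-t)^2c_1+3t^2(1-t)c_2+t^3c_3,\qquad0\le t\le1.$$
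It lies in $\conv\{c_0,\dots,c_3\}$. Every polynomial curve of degree at
most three is the cubic of a unique path, which depends linearly on the
curve. If $c_0,\dots,c_3$ are affinely independent, the three
coefficient vectors of the quadratic $B'$ span $\R^3$.

\begin{lem}\label{lem:cubic}
In a closed polygon $\Gamma$, mark some three-edge subpaths which are
disjoint in the parameter circle and each of which has affinely
independent vertices. Suppose that for some $\varepsilon>0$, every
polygon obtained by moving the marked vertices independently by less
than $\varepsilon$ has superbridge number at most $n$. Replace each
marked path by a curve $g$, and join up the ends by segments in the
order given by $\Gamma$. If each $g$ is sufficiently $C^3$-close to the
cubic $B$ of its path, then the resulting closed curve has superbridge
number at most $n$.
\end{lem}

{\sc Proof:} Take a zigzag of length $r$ in a direction $\vec v$. By
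sliding its points along edges, we may assume that none is interior to a
straight edge.

Suppose that five of its points lie on one curve $g$. Then
$\langle\vec v,g'\rangle$ vanishes at three distinct parameters, so the
quadratic curve interpolating $g'$ there is perpendicular to $\vec v$.
By Newton's interpolation formula, the coefficients of this quadratic
differ from those of $B'$ by at most a constant times $\|g-B\|_{C^3}$,
and the constant does not depend on the three parameters. So they span
$\R^3$ when $g$ is close to $B$, which is a contradiction.

Hence the points of the zigzag on $g$ are among four points of $g$. Let
$\tilde B$ be the curve of degree at most three which agrees with $g$ at
the four corresponding parameters. Again by Newton's formula, if $g$ is
close enough to $B$, then $\tilde B$ is the cubic of a path
$\tilde c_0\tilde c_1\tilde c_2\tilde c_3$ with
$|\tilde c_j-c_j|<\varepsilon$. Using these paths in place of the marked
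ones, we get a polygon $\tilde\Gamma$ with $s(\tilde\Gamma)\le n$.

De Casteljau's construction divides a cubic at a given parameter into
two cubics. The union of their paths is obtained from the original path
by inscribing a polygonal path with the same ends, and then doing so
once more. Divide each $\tilde B$ at its four parameters. This leads
from $\tilde\Gamma$, by repeated inscribing, to a polygon which passes
through all the points of the zigzag in their order. By
Lemma~\ref{lem:hull}, $r\le s(\tilde\Gamma)\le n$.~\qed

\medskip
We call the third coordinate $z$ the {\em height}, and a set
$\R^2\times[a,b]$ a {\em slab}. A {\em braid\/} in a slab is a finite
set of disjoint arcs, each meeting every horizontal plane of the slab
exactly once. Let $U$ be a convex, relatively open subset of the slab
which meets both boundary planes. Then $U$ is homeomorphic to the slab
by a map preserving heights. Consequently every braid with its ends in
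$U$ is isotopic to a braid in $U$, and two braids in $U$ that are
isotopic in the slab are isotopic in $U$. Here isotopies fix the ends.

A {\em bundle\/} of width $k\ge2$ in a closed polygon $\Gamma$ consists
of $k$ subpaths
$$x_i\,c_0\,c_1\,c_2\,c_3\,y_i\qquad(1\le i\le k),$$
disjoint in the parameter circle and each traversed in either direction,
with the following properties.
\begin{itemize}
\item[(S1)] The points $c_0,\dots,c_3$ are affinely independent. The
$x_i$ are distinct and have a common height $a$, the $y_i$ are distinct
and have a common height $b$, and $a<z(c_0)<z(c_1)<z(c_2)<z(c_3)<b$.
\item[(S2)] The other edge of $\Gamma$ at $x_i$ descends from $x_i$, and
the other edge at $y_i$ ascends from $y_i$.
\end{itemize}
The convex hull of a bundle is its {\em cell}. An {\em $n$-skeleton\/}
is a closed polygon $\Gamma$ together with a set of bundles such that
the following hold.
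\begin{itemize}
\item[(S3)] The cells are pairwise disjoint. The edges outside the
bundles form disjoint embedded arcs which meet the cells only at their
ends, or form a knot if there are no bundles.
\item[(S4)] For some $\varepsilon>0$, every polygon obtained by moving
all occurrences of the points $c_j$ in all bundles, independently and by
less than $\varepsilon$, has superbridge number at most $n$.
\end{itemize}

For each cell choose a small convex open neighborhood $U$ in its slab,
and replace the bundle by any braid in $U$ that joins $x_i$ to $y_i$ for
every $i$. The result is a knot, called a {\em filling\/} of $\Gamma$.
The possible braids in $U$ form a coset of the pure braid group.
Therefore the knot types of the fillings make up a braid family
$\mathcal F(\Gamma)$, with a box of width $k$ for each bundle of width
$k$. To draw its template, take a regular projection of one filling in
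which the strands of each bundle run side by side for a short stretch,
and put a box there.

\begin{sublem}\label{sub:sound}
If $K$ is a filling of an $n$-skeleton $\Gamma$, then $s[K]\le n$, and
the width of every bundle satisfies (\ref{eq:width}).
\end{sublem}

{\sc Proof:} For each bundle, represent its braid by smooth paths
$u_1,\dots,u_k\colon[0,1]\to\R^2\times\{0\}$ whose values are distinct
at every time. Thus $u_i(0)$ and $u_i(1)$ are the horizontal projections
of $x_i$ and $y_i$. We choose the $u_i$ to be constant on
$[\frac14,\frac34]$. Let $B$ be the cubic of $c_0c_1c_2c_3$, along which
the height increases. For small $\delta>0$, replace the $i$th path of
the bundle by
\begin{equation}\label{eq:standard}
g_i(t)=B(t)+\delta u_i(t),\qquad0\le t\le1,
\end{equation}
together with the segments from $x_i$ to $g_i(0)$ and from $g_i(1)$ to
$y_i$. At each height, the $k$ points of these arcs are obtained from
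$u_1(t),\dots,u_k(t)$, for some $t$, by a translation and a positive
scaling. On the two sets of segments $t$ is $0$ and $1$, respectively.
So the arcs form a braid in the given class, and it lies in $U$ when
$\delta$ is small. We obtain a knot $K'\in[K]$, and (S4) and
Lemma~\ref{lem:cubic} give $s(K')\le n$ for small $\delta$.

Fix one bundle. Since the coefficients of $B'$ span $\R^3$, there is a
vector $\vec v$ with
$$\langle\vec v,B(t)\rangle=(t-\tfrac12)^3-\tfrac1{32}(t-\tfrac12)+C$$
for some constant $C$. On $[\frac14,\frac34]$ this function rises, falls
and rises again, and it ends higher than it starts. Over this interval
the $g_i$ are translates of $B$. Replace these $k$ subarcs by their
chords. The braid class is unchanged, and exactly one local maximum in
the direction $\vec v$ disappears from each strand. Hence
$b[K]\le b_{\vec v}(K')-k\le n-k$.

For small $\delta$, each $g_i$ also crosses the plane
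$\langle\vec v,\cdot\,\rangle=C$ three times. A closed curve crossing
this plane $3k$ times has $2b_{\vec v}\ge3k$. So $3k\le2n$.~\qed

\medskip
We turn to the converse. A triangle is an $n$-skeleton without bundles,
and this accounts for the trivial knot. Let $K$ be a nontrivial knot
with $s(K)\le n$. Only its knot type matters to us.

\begin{sublem}\label{sub:analytic}
We may assume that $K$ is real analytic, that every plane meets $K$ in
at most $2n$ points, and that the height is a Morse function on $K$.
\end{sublem}

{\sc Proof:} Inscribe in $K$ a polygon of the same knot
type~\cite{milnor}, and round its corners by small circular arcs. This
gives a regular $C^1$ knot $\gamma$. The number of cyclic sign changes
of $\langle\vec v,\gamma'\rangle$ is $2b_{\vec v}(\gamma)$, and rounding
does not alter it. So $s(\gamma)\le n$ by Lemma~\ref{lem:hull}.

Parametrize $\gamma$ with period $2\pi$, and let $\gamma_m$ be its
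convolution with the probability density proportional to
$\cos^{2m}(t/2)$. P\'olya and Schoenberg~\cite{ps} proved that this
convolution does not increase the number of cyclic sign changes of a
periodic function. Applied to $\langle\vec v,\gamma'\rangle$, this gives
$s(\gamma_m)\le n$. The curves $\gamma_m$ are trigonometric polynomials
and converge to $\gamma$ in $C^1$, so we may take $K=\gamma_m$ with $m$
large.

A nontrivial knot is not planar. Hence each $\langle\vec v,K\rangle$ is
a nonconstant analytic function with at most $n$ local maxima, and it
takes every value at most $2n$ times. After a generic rotation the
height is a Morse function.~\qed

\medskip
A {\em window\/} is a compact interval $J$ of positive length containing
no critical value of the height on $K$. The part of $K$ in the slab
$\R^2\times J$ is a braid with at most $2n$ strands, which we write as
$K_i(J)$. For a subwindow of $J$ we keep the same labels $i$.

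The {\em hull\/} of a set $I$ of labels is
$\conv\bigcup_{i\in I}K_i(J)$. A partition of the labels is
{\em separated\/} over $J$ if the hulls of its blocks are pairwise
disjoint. The common refinement of two separated partitions is
separated. So there is a finest separated partition, which we denote by
$\pi(J)$. It has the following properties.
\begin{itemize}
\item[(P1)] If $J'\subset J$, then $\pi(J')$ refines $\pi(J)$.
\item[(P2)] Enlarging $J$ slightly does not change $\pi(J)$. For all
sufficiently short subwindows of $J$, the blocks are single labels.
\item[(P3)] If a plane misses all the strands of a block of $\pi(J)$,
then these strands lie on the same side of the plane.
\end{itemize}
Indeed (P1) is clear, and (P2) holds because disjoint compact sets are a
positive distance apart. If (P3) failed, the plane would divide the
block and give a finer separated partition.

Call a window $J$ {\em good\/} if it has a separated partition with the
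following property. For each block $I$ with at least two labels, there
are non-overlapping subwindows $J^0,J^1,J^2,J^3$, in increasing order,
and affinely independent points $c_0,\dots,c_3$ such that
\begin{equation}\label{eq:good}
c_j\in\operatorname{int}\conv K_i(J^j)\qquad
\text{for all $i\in I$ and $0\le j\le3$.}
\end{equation}
In particular $J$ is good if all blocks of $\pi(J)$ are single labels.
Put $M=4(16n+1)$.

\begin{sublem}\label{sub:center}
If $J$ contains $M$ non-overlapping windows $J'$ with $\pi(J')=\pi(J)$,
then $J$ is good.
\end{sublem}

{\sc Proof:} Divide the $M$ windows into four consecutive groups of
$16n+1$, and let $J^j$ be the smallest window containing the $j$th
group, $0\le j\le3$. Fix a block $I$ of $\pi(J)$ and an index $j$. Over
each window of the $j$th group, select one point on a strand of $I$. By
Rado's centerpoint theorem~\cite{rado}, there is a point $c_j$ such that
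every closed half-space containing $c_j$ contains at least a quarter of
the selected points, hence more than $4n$ of them.

Let $H$ be such a half-space. The plane $\partial H$ meets $K$ in at
most $2n$ points, and the height of each lies in at most two of our
windows. So there is a window $J'$ in the group whose selected point
lies in $H$ and over which $K$ misses $\partial H$. Since $I$ is a block
of $\pi(J')$, property (P3) puts {\em every\/} strand $K_i(J')$,
$i\in I$, in the interior of $H$.

Thus, for each $i\in I$, the arc $K_i(J^j)$ meets the interior of every
closed half-space containing $c_j$. This gives (\ref{eq:good}). As
(\ref{eq:good}) is an open condition, we can perturb the four points to
make them affinely independent.~\qed

\begin{sublem}\label{sub:cut}
Every window can be divided into at most $(2M)^{2n}$ good windows.
\end{sublem}

{\sc Proof:} Define the {\em rank\/} of $J$ as the number of strands
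minus the number of blocks of $\pi(J)$. It is less than $2n$. We show by
induction that a window of rank at most $\rho$ can be divided into at
most $(2M)^\rho$ good windows. A window of rank zero is good.

Let $J=[a,b]$ have rank $\rho>0$, and put $t_0=a$. As long as $t_j<b$
and $\pi([t_j,b])=\pi(J)$, let $t_{j+1}$ be the least $t\in(t_j,b]$ with
$\pi([t_j,t])=\pi(J)$. A least such $t$ exists by (P1) and (P2). If this
process reaches $t_M$, then $J$ is good by Sublemma~\ref{sub:center}.

Otherwise $J$ is divided into at most $M-1$ windows $[t_j,t_{j+1}]$ and
possibly a last window of rank less than $\rho$. For small $\eta>0$, the
window $[t_j,t_{j+1}-\eta]$ has rank less than $\rho$ by the choice of
$t_{j+1}$, and $[t_{j+1}-\eta,t_{j+1}]$ has rank zero. So $J$ is divided
into at most $2M$ windows of rank less than $\rho$, and the induction
hypothesis applies.~\qed

\begin{sublem}\label{sub:skeleton}
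The knot $K$ is isotopic to a filling of an $n$-skeleton with at most
$N(n)=60n^2(128n+8)^{2n}$ vertices.
\end{sublem}

{\sc Proof:} Around each of the at most $2n$ critical heights, choose a
slab so thin that the arcs of $K$ in it lie in disjoint round balls and
have at most one critical point each. Divide the windows between these
slabs into good windows by Sublemma~\ref{sub:cut}. A good window remains
good when it is shrunk slightly. We shrink them so that any two
consecutive ones are separated by a short window of rank zero. There are
now at most $6n(2M)^{2n}$ slabs, each containing at most $2n$ arcs of
$K$.

We build a polygon $\Gamma$ by changing these arcs and keeping their
ends. In a critical slab, replace an arc with a critical point by the
two-edge path through that point, and any other arc by its chord. Over a
good window, including the short ones, use its separated partition.
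Replace a strand which forms a block by itself by its chord. Replace the
strands of any other block by the paths $x_ic_0c_1c_2c_3y_i$, where
$x_i$ and $y_i$ are the lower and upper ends of the $i$th strand and the
$c_j$ are as in (\ref{eq:good}). These paths form a bundle. Each arc has
been replaced by at most five edges, so $\Gamma$ has at most $N(n)$
vertices.

Condition (S1) holds because the height of $c_j$ is interior to $J^j$,
and (S2) is clear. Each cell lies in the hull of its block. These hulls
are disjoint over a single window, and the windows that carry bundles
are disjoint from one another. This gives (S3).

To check (S4), choose $\varepsilon$ so that the $\varepsilon$-ball about
each $c_j$ lies in all the corresponding sets $\conv K_i(J^j)$. Assign
the arc $K_i(J^j)$ to the occurrence of $c_j$ on the $i$th path. Every
other vertex of $\Gamma$ is a point of $K$, and is assigned to itself.
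These arcs and points follow one another along $K$. By
Lemma~\ref{lem:hull}, every polygon in (S4) has superbridge number at
most $s(K)\le n$.

Finally, the replacements in the critical slabs exchange unknotted arcs
inside disjoint convex sets, so they preserve the knot type. Over a good
window, the hulls of the blocks have disjoint convex neighborhoods in
the slab. Inside its own neighborhood, a single strand is isotopic to
its chord, and the braid of a larger block is isotopic to a braid close
to its cell. Hence $K$ is isotopic to a filling of $\Gamma$.~\qed

\begin{sublem}\label{sub:finite}
The $n$-skeleta with at most $N(n)$ vertices have only finitely many
families $\mathcal F(\Gamma)$, and templates for these can be computed
from $n$.
\end{sublem}

{\sc Proof:} There are finitely many ways to choose the number of
vertices and to say which subpaths make up the bundles. Fix one. A
polygon has superbridge number at most $n$ exactly when, for every
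$\vec v$, no $2n+2$ of its vertices form a zigzag. So (S1)--(S4) are
first-order conditions over the real field on the coordinates of the
vertices. By quantifier elimination and cylindrical algebraic
decomposition~\cite{bpr}, one can divide the set of solutions into
finitely many path-connected pieces and compute a point with algebraic
coordinates in each piece.

The family $\mathcal F(\Gamma)$ is constant along a path $\Gamma_\tau$,
$0\le\tau\le1$, of skeleta. To see this, take a filling of $\Gamma_0$ in
the form (\ref{eq:standard}), and extend its paths $u_i$ to paths
$u_i^\tau$ that have the ends required by $\Gamma_\tau$ and vary
continuously in $C^1$. By compactness, a single small $\delta$ makes
(\ref{eq:standard}) a filling of $\Gamma_\tau$ for all $\tau$. This is
an isotopy to a filling of $\Gamma_1$, and the argument can be reversed.

It remains to draw the template of one skeleton from each piece, which
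is a finite computation with algebraic numbers.~\qed

\medskip
Let $\mathcal T_1,\dots,\mathcal T_p$ be the templates of
Sublemma~\ref{sub:finite}. By Sublemma~\ref{sub:skeleton}, their
families contain every knot type with $s[K]\le n$. By
Sublemma~\ref{sub:sound}, they contain no others, and their boxes
satisfy (\ref{eq:width}). This proves Theorem~\ref{thm:main}.

\section{An example}

The passage from one polygon to a whole family can be seen in a small
case. Let $c_0,\dots,c_3$ be affinely independent points of increasing
height, and let $\Gamma$ run $k$ times around the quadrilateral
$c_0c_1c_2c_3$. Any closed polygon with $4k$ vertices has superbridge
number at most $2k$. So Lemma~\ref{lem:cubic} applies, with $n=2k$, to
the $k$ copies of the path $c_0c_1c_2c_3$.

The cubic $B$ and its chord form an unknotted loop. For a generic
horizontal vector $\vec w$ and small $\delta$, the translates of this
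loop by $\delta\vec w,2\delta\vec w,\dots,k\delta\vec w$ are disjoint
parallel loops. Away from the two corners we may braid them in any way,
using curves of the form (\ref{eq:standard}). Every knot which is a
closed $k$-braid is obtained, with superbridge number at most $2k$. This
is Kuiper's upper bound in Theorem~\ref{thm:kuiper}. Among these knots
are the $(k,q)$ torus knots with $q>2k$, for which $s[K]-b[K]=k$, in
agreement with the first inequality of (\ref{eq:width}).

\section{Boxes of width two}

Let $\mathcal T$ be a template with $m$ boxes, all of width two, and let
$K_0\subset S^3$ be its underlying knot. The boxes give disjoint disks
$D_1,\dots,D_m$, each meeting $K_0$ twice. Their boundaries $a_i$ form a
trivial link, and each has even linking number with $K_0$. Let $Z$ be
the exterior of $K_0\cup a_1\cup\dots\cup a_m$. Write $\partial_iZ$ for
the boundary torus around $a_i$, and $\mu_i,\lambda_i$ for its meridian
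and longitude. The family $\mathcal F(\mathcal T)$ consists of knots
$K(q)$, $q\in\mathbb Z^m$, whose exteriors $Y(q)$ are obtained by
filling $Z$ along the slopes $\mu_i+q_i\lambda_i$. We call the $i$th box
{\em redundant\/} if the family is unchanged by requiring $q_i=0$.

Schmalian~\cite{schmalian} has given an algorithm deciding whether one
3-manifold is a Dehn filling of another. We need to restrict the slopes,
so we give a direct argument along similar lines. It is simplified by
the presence of the disks $D_i$. We use two known results.

\begin{itemize}
\item[(A)] Equivalence of knots is decidable. For a link exterior, one
can find an essential sphere if there is one. Otherwise one can compute
the JSJ decomposition, with the Seifert invariants or the complete
hyperbolic structure of each piece~\cite{matveev,kuperberg}. From the
latter one gets the cusp shapes and a positive lower bound for the
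lengths of closed geodesics.
\item[(B)] Fill some cusps of a finite-volume hyperbolic 3-manifold
along slopes of normalized lengths $L_i$, and put
$L=(\sum L_i^{-2})^{-1/2}$. If $L\ge7.823$, the result is hyperbolic,
and the cores of the added solid tori are geodesics of total length less
than $2\pi/(L^2-28.78)$~\cite{hk,fps}. Here the normalized length of a
slope is its length on a cusp torus scaled to have area one.
\end{itemize}

\begin{lem}\label{lem:fill}
Suppose $m\ge1$. Given a knot $K$, one can either find a redundant box
or compute a number $Q$ such that $[K(q)]\ne[K]$ whenever
$\min_i|q_i|>Q$. Moreover, if no box is redundant and $Y(q)$ is
hyperbolic for some $q$ with $\min_i|q_i|$ arbitrarily large, then $Z$
is hyperbolic.
\end{lem}

{\sc Proof:} If $Z$ is reducible, some $a_i$ lies in a ball which misses
$K_0$ and whose boundary misses the link. The fillings inside this ball
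give back a ball, so the $i$th box is redundant. Assume from now on that
$Z$ is irreducible. Having at least two boundary tori, it then has
incompressible boundary. By the parity of the linking numbers, $Z$ is
not $T^2\times I$, the exterior of the Hopf link.

Cut $Z$ along its JSJ tori. Since $Z\subset S^3$, these tori separate,
and each Seifert piece has a planar base orbifold of negative Euler
characteristic. An essential surface in such a piece is, up to isotopy,
a vertical annulus or torus, or else is horizontal. A horizontal surface
has negative Euler characteristic and meets every boundary torus of the
piece, in slopes other than the fiber. The fibers of adjacent Seifert
pieces differ on their common torus.

The pair of pants $P_i=D_i\cap Z$ is essential, because each of its
essential curves is parallel to a boundary curve. Isotope it to meet the
JSJ tori minimally. They cut it into one pair of pants and some annuli,
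each essential in its piece. An annulus among these must be vertical in
a Seifert piece. As adjacent fibers differ, we have:
\begin{equation}\label{eq:annuli}
\text{no two adjacent parts of $P_i$ are both annuli.}
\end{equation}
Let $Z_i$ be the piece containing $\partial_iZ$, and $R_i$ the part of
$P_i$ containing $\lambda_i$. There are three cases for each $i$. Below,
``large $q$'' means that $\min_i|q_i|$ exceeds a computable bound.

\smallskip\noindent{\sc Case 1. \sl $Z_i$ is hyperbolic.}
By (B), for large $q$ the filled piece is hyperbolic and contains a
closed geodesic shorter than any prescribed positive number.

\smallskip\noindent{\sc Case 2. \sl $Z_i$ is Seifert fibered and
$\lambda_i$ is not a fiber.}
Then $R_i$ is horizontal. Since it misses $\partial_jZ$ for $j\ne i$,
the piece contains no such torus. The filling creates an exceptional
fiber whose order is the intersection number of $\mu_i+q_i\lambda_i$
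with the fiber. This order grows linearly with $|q_i|$. The base of
$Z_i$ has at least two boundary circles, so its Euler characteristic is
at most $-\frac12$. It remains negative once the new order is at
least~3.

\smallskip\noindent{\sc Case 3. \sl $Z_i$ is Seifert fibered and
$\lambda_i$ is a fiber.}
If $Z_i$ contains another torus $\partial_jZ$, then $\lambda_j$ is a
fiber too, by Case~2. Twisting along a vertical annulus from $\lambda_i$
to $\lambda_j$ changes $q_j$ by one, at the expense of $q_i$, without
changing the knot type. So the $j$th box is redundant. Assume that this
does not happen.

Two regular fibers of $Z_i$ have linking number zero in $S^3$, as they
are parallel to two copies of $\lambda_i$. Near an exceptional fiber of
order $p\ge2$ they would be $(p,r)$ cables with $r$ prime to $p$, and
would have linking number $pr\ne0$. Hence $Z_i=F\times S^1$, where $F$
is planar with at least three boundary circles. The filling slope meets
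the fiber once, so the filled piece is $F'\times S^1$, where $F'$ is $F$
with one circle capped off.

The part $R_i$ is a vertical annulus. It ends on a JSJ torus $T$, in the
fiber slope $f$. By (\ref{eq:annuli}) the next part of $P_i$ is the pair
of pants. It lies in the piece $X$ on the other side of $T$. If $X$ is
Seifert fibered, this pair of pants is horizontal, and so $X$ contains
no $\partial_jZ$.

Let $W$ be the component of $Z$ cut along $T$ which contains $Z_i$. We
claim that $\partial W=T\cup\partial_iZ$. For any $j$, the parts of
$P_j$ in $Z_i$ are vertical, because $P_j$ meets $\partial_iZ$ in a
fiber or not at all. So every curve of $P_j\cap T$ has slope $f$. Its
linking number with $K_0$ is therefore even, and it is parallel in $P_j$
to $\lambda_j$ rather than to a meridian of $K_0$. Taking $j=i$, we see
that $P_i\cap T$ is a single curve. So $K_0$ lies on the side of $T$
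opposite to $W$, and $f$ bounds a subdisk of $D_i$ on that side. If
$\partial_jZ\subset W$ with $j\ne i$, then $P_j$ must cross $T$ to reach
$K_0$. The annulus in $P_j$ between $\lambda_j$ and the first crossing
starts in $Z_j\ne Z_i$ and ends in $Z_i$, contrary to
(\ref{eq:annuli}). This proves the claim.

Let $\ell(q_i)$ be the slope on $T$ which is null-homologous in the
filled manifold $W$. In $S^3$ the slopes $\ell(0)$ and $f$ are
null-homologous on opposite sides of $T$, so they intersect once.
Twisting along $R_i$ shows that
\begin{equation}\label{eq:longitude}
\ell(q_i)=\ell(0)\pm q_if .
\end{equation}
If $F'$ is an annulus, the filled piece is $T^2\times I$. Its two
neighbors are $X$ and a piece inside $W$, and neither of them is of the
kind in Case~3. If both are Seifert fibered, their fibers differ from
the fiber of $Z_i$, so they match across $T^2\times I$ for at most one
value of $q_i$, which we can compute.

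\smallskip
Assume that no redundant box has been found. We have shown that, for
large $q$, the JSJ pieces of $Y(q)$ are the filled pieces of $Z$, with
the products $T^2\times I$ left out. In particular $Y(q)$ has
incompressible boundary, and it is hyperbolic only if $Z$ is. This
proves the last assertion, and settles the first when $K$ is trivial.

If $K$ is nontrivial, use (A) to compute the following for its exterior
$Y$: a lower bound for the lengths of closed geodesics in its hyperbolic
pieces, and an upper bound for the orders of its exceptional fibers. For
each JSJ torus of $Y$, consider also the slope which is null-homologous
on the side away from $\partial Y$. Measure it in the adjacent piece on
the side of $\partial Y$, by its normalized length if that piece is
hyperbolic, and by its intersection number with the fiber otherwise.
Compute an upper bound for these measurements as well.

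If Case~1 occurs, then $Y(q)$ violates the first bound for large $q$. If
Case~2 occurs, it violates the second. Otherwise every index is in
Case~3. Then the piece $X$ found there is not filled, and $f$ is not a
fiber of $X$. By (\ref{eq:longitude}), $Y(q)$ violates the third bound
for large $q$.~\qed

\medskip
{\sc Proof of Theorem~\ref{thm:alg}:} We first decide whether
$[K]\in\mathcal F(\mathcal T)$, by induction on the number $m$ of boxes.
For $m=0$ this is (A). For $m\ge1$, apply Lemma~\ref{lem:fill}. If it
finds a redundant box, we delete the box. If it finds $Q$, it suffices
to test the $m(2Q+1)$ templates obtained by fixing one coordinate $q_i$
at an integer in $[-Q,Q]$, where we take $Q$ to be an integer. Each of
them has $m-1$ boxes.

Now compute the templates of Theorem~\ref{thm:main} for $n$. Since
$n\le b[K]+2$, the inequality (\ref{eq:width}) shows that $K$ can belong
only to those whose boxes all have width two. Testing these decides
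whether $s[K]\le n$. Every nontrivial knot has $b[K]\ge2$, so the test
applies to it with $n=3$ and $n=4$, and the trivial knot is recognized
by (A). Finally, a 2-bridge knot has superbridge index 3, 4 or 5 by
Theorem~\ref{thm:kuiper} and~\cite{adams}.~\qed

\medskip
{\sc Proof of Corollary~\ref{cor:twist}:} Let $E$ be the exterior of
$K\cup c$. By Thurston's Dehn filling theorem~\cite{thurston}, $K_j$ is
hyperbolic for large $|j|$. The core of its filling is a geodesic whose
length tends to zero, while the lengths of all other primitive closed
geodesics stay bounded away from zero. In particular each knot type
occurs for only finitely many $j$.

By Theorem~\ref{thm:main}, there is a template with boxes of width two
whose family contains $K_j$ for infinitely many $j$ and consists of
knots with superbridge index at most 4. Choose one with the least number
$m$ of boxes. Then $m\ge1$, and no box is redundant. For the $j$ in
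question write $[K_j]=[K(q^j)]$. Every $|q^j_i|$ tends to infinity with
$|j|$, since otherwise we could fix one coordinate and reduce $m$.

By Lemma~\ref{lem:fill}, $Z$ is hyperbolic. By (B), $Y(q^j)$ has $m$
distinct geodesic cores whose lengths tend to zero, so $m=1$. By Mostow
rigidity, for large $|j|$ the equivalence of $K(q^j)$ with $K_j$ can be
chosen to carry core to core. It restricts to a homeomorphism $Z\to E$
which matches the filling slopes and the meridians of the knots. There
are only finitely many isotopy classes of homeomorphisms $Z\to E$, so
one of them works for infinitely many $j$. The filling slopes converge
projectively to the longitudes of $a_1$ and $c$, so this homeomorphism
matches those longitudes. It therefore carries the slopes
$\mu_1+q\lambda_1$, which are exactly those meeting $\lambda_1$ once,
onto the slopes that produce the knots $K_j$. Hence every $K_j$ is
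equivalent to some $K(q)$, and $s[K_j]\le4$.~\qed

\end{document}
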